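\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the loss of positive curvature on the Wallach spaces]
{A short proof of the loss of positive curvature on the Wallach spaces under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abiev and Nikonorov proved that, under the normalized Ricci flow, every generic invariant metric of
positive sectional curvature on $SU(3)/T_{\max}$, $Sp(3)/Sp(1)^3$, or $F_4/Spin(8)$ acquires mixed
sectional curvature, and that the analogous statement for the Ricci curvature holds on the last two spaces.
We give short elementary proofs of these theorems and of their versions for generalized Wallach spaces.
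The proofs rest on one evolution equation for the ratios $(x_j-x_k)/x_i$ of the metric parameters.

\vspace{2mm}\noindent Key words and phrases: Wallach space, generalized Wallach space, Ricci flow,
sectional curvature, Ricci curvature, monotone quantity.

\vspace{2mm}\noindent{\it 2020 Mathematics Subject Classification:} 53C30 (primary), 53E20, 37C10 (secondary).
\end{abstract}

\maketitle

\section*{Introduction and the main results}

Positive sectional curvature and positive Ricci curvature both survive the Ricci flow in dimension
three \cite{Ham}. In higher dimensions they need not, and the best known compact examples are the
{\it Wallach spaces} \cite{Wal}
$$
W_6=SU(3)/T_{\max},\qquad W_{12}=Sp(3)/Sp(1)^3,\qquad W_{24}=F_4/Spin(8).
$$
C.~B\"ohm and B.~Wilking \cite{BW} found positively curved metrics on $W_{12}$ that develop mixed Ricci
curvature. M.-W.~Cheung and N.\,R.~Wallach \cite{CW} showed that each of the three spaces carries metrics
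that lose positive sectional curvature. N.\,A.~Abiev and Yu.\,G.~Nikonorov \cite{AN} then proved that this
happens to all generic metrics. The purpose of this paper is to give a simple proof of their results.

We work on a {\it generalized Wallach space} $G/H$, see \cite{AANS,Nik}. Its isotropy representation is a sum
$\mathfrak p_1\oplus\mathfrak p_2\oplus\mathfrak p_3$ of irreducible modules with
$[\mathfrak p_i,\mathfrak p_i]\subset\mathfrak h$. Let $\langle\cdot,\cdot\rangle$ be the negative of the
Killing form. By a metric we always mean an invariant metric
\begin{equation}\label{metric}
{\bf g}=x_1\langle\cdot,\cdot\rangle|_{\mathfrak p_1}+x_2\langle\cdot,\cdot\rangle|_{\mathfrak p_2}
+x_3\langle\cdot,\cdot\rangle|_{\mathfrak p_3},\qquad x_1,x_2,x_3>0;
\end{equation}
on the Wallach spaces there are no other invariant metrics. A metric is {\it generic} if $x_1,x_2,x_3$ are
pairwise distinct. We assume that the three structure constants $a_1,a_2,a_3$ of $G/H$ have a common value
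$a\in(0,1/2)$. Then the modules have equal dimensions, and the eigenvalue of the Ricci operator on
$\mathfrak p_i$ is (see \cite{AANS})
\begin{equation}\label{ricci}
{\bf r}_i=\frac{x_jx_k+a(x_i^2-x_j^2-x_k^2)}{2x_1x_2x_3},\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
The values of $a$ for $W_6$, $W_{12}$, $W_{24}$ are $1/6$, $1/8$, $1/9$.
Throughout, ${\bf g}(t)$, $0\le t<T$, is a maximal solution of the normalized Ricci flow
\begin{equation}\label{flow}
\frac{\partial{\bf g}}{\partial t}=-2\Ric_{\bf g}+\frac{2S_{\bf g}}{n}\,{\bf g},
\end{equation}
where $S_{\bf g}$ is the scalar curvature and $n=\dim G/H$. The two main results of \cite{AN}, together
with the supplements stated there after them, are as follows.

\begin{theorem}\label{T1}
Let ${\bf g}(0)$ be a generic metric of positive sectional curvature on $W_6$, $W_{12}$, or $W_{24}$.
Then there is $t_*\in(0,T)$ such that the sectional curvature of ${\bf g}(t)$ is positive for $t<t_*$ and
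mixed for all $t>t_*$. Among initial metrics of a fixed volume, $t_*$ takes arbitrarily large values.
\end{theorem}

\begin{theorem}\label{T2}
Let ${\bf g}(0)$ be a generic metric of positive Ricci curvature on $W_{12}$ or $W_{24}$.
Then there is $t_*\in(0,T)$ such that the Ricci curvature of ${\bf g}(t)$ is positive for $t<t_*$ and
mixed for all $t>t_*$. Among initial metrics of a fixed volume, $t_*$ takes arbitrarily large values.
\end{theorem}

The same method gives the other two theorems of \cite{AN}. The value $a=1/4$, which was excluded there and
treated separately in \cite{Ab17}, requires no special care.

\begin{theorem}\label{T3}
If $a<1/6$, then Theorem \ref{T2} holds on $G/H$. If $a>1/6$ and ${\bf g}(0)$ is any generic metric, then
there is $t_*\in(0,T)$ such that ${\bf g}(t)$ has positive Ricci curvature for all $t>t_*$.
\end{theorem}

\begin{theorem}\label{T4}
If $a=1/6$ and the parameters of ${\bf g}(0)$ satisfy the strict triangle inequalities $x_k<x_i+x_j$, then
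${\bf g}(t)$ has positive Ricci curvature for all $t\in[0,T)$.
\end{theorem}

The proofs in \cite{AN} use the singular points and separatrices of a planar system to find where its
trajectories go. They then compare the asymptotics of the trajectories with those of the curves bounding the
sets of positively curved metrics, and finally examine the vector field along these curves, in the Ricci case
numerically and one space at a time. Abiev later recovered Theorem \ref{T1} from a study of the
three-dimensional system \cite{Ab23}, and investigated the Ricci curvature for unequal $a_i$ in
\cite{Ab24,Ab25}. Related results on intermediate curvatures can be found in \cite{CGM,GZ}.

We need neither a phase portrait nor asymptotic estimates near its boundary. For $x_1<x_2<x_3$ put
$$
u=\frac{x_3-x_2}{x_1},\qquad v=\frac{x_3-x_1}{x_2}.
$$
On the Wallach spaces the sectional curvature is positive exactly when $u+v+3uv<1$, and the evolution
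equations of $u$ and $v$ show at once that both increase as long as this inequality holds. This is
essentially the whole proof of Theorem \ref{T1}. The equation for $u$ also governs the Ricci curvature, which
is positive for $u<1$ and mixed for $u\ge1/a$.

Some ingredients are borrowed. The passage to two scale invariant variables and a new time is, up to taking
reciprocals, that of \cite{AN}. The idea of following the difference of the two large parameters as the third
one collapses goes back to \cite{BW}, see also \cite{GZ}. Differentiating a curvature at a point where it
vanishes, as in Lemma \ref{noreturn}, is the method of \cite{CW}, also used in \cite{AN,Ab24,Ab25}.
Our contribution is the use of the exact identities of Lemma \ref{ratios}, which we have not seen in earlier
work, and a uniform algebraic proof that positive Ricci curvature is never regained. Apart from \eqref{ricci},
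the only result we quote is Valiev's description \cite{Val} of the positively curved metrics on the Wallach
spaces. It does not involve the flow, and \cite{AN} uses it too.

Section \ref{S1} derives the identities. Theorem \ref{T1} is proved in Section \ref{S2}, and
Theorems \ref{T2}--\ref{T4} in Section \ref{S3}. The last section contains some complements.

\section{Reduction to a planar system and the evolution of three ratios}\label{S1}

Equation \eqref{flow} reads $d\ln x_i/dt=-2{\bf r}_i+\frac23({\bf r}_1+{\bf r}_2+{\bf r}_3)$. This system
preserves $x_1x_2x_3$ and is symmetric in the indices, so we may assume that $x_1\le x_2\le x_3$ at $t=0$. Put
$$
x=\frac{x_1}{x_3},\qquad y=\frac{x_2}{x_3},\qquad \tau=\int_0^t\frac{x_3}{x_1x_2}\,dt,
$$
and denote $d/d\tau$ by a prime. By \eqref{ricci}, ${\bf r}_i=\frac{x_3}{2x_1x_2}\,k_i$, where
$$
k_1=y+a(x^2-y^2-1),\qquad k_2=x+a(y^2-x^2-1),\qquad k_3=xy+a(1-x^2-y^2).
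$$
Therefore
\begin{equation}\label{system}
\begin{aligned}
x'&=x(k_3-k_1)=x(1-x)\bigl(2a(1+x)-y\bigr),\\
y'&=y(k_3-k_2)=y(1-y)\bigl(2a(1+y)-x\bigr).
\end{aligned}
\end{equation}
The lines $x=0$, $y=1$, and $x=y$ are invariant. Hence the inequalities $0<x\le y\le1$ persist, the
solutions of \eqref{system} satisfying them exist for all $\tau$, and generic metrics give solutions in the
triangle
$$
\Delta=\{(x,y)\mid 0<x<y<1\}.
$$
The interval $0\le t<T$ corresponds to the whole ray $0\le\tau<\infty$. Indeed, on a bounded $\tau$-interval
$x$ and $y$ stay away from $0$. Since $x_1x_2x_3$ is constant, the $x_i$ then stay in a compact subset of
$(0,\infty)$ and $t$ stays bounded, so ${\bf g}(t)$ can be continued. Note also that
\begin{equation}\label{k3}
k_3=x(y-ax)+a(1-y^2)>0\qquad\text{for }0<x\le y\le 1 .
\end{equation}

\begin{lemma}\label{ratios}
Along a solution of \eqref{system} in $\Delta$, the positive functions
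$$
u=\frac{1-y}{x},\qquad v=\frac{1-x}{y},\qquad m=\frac{y-x}{1-x}
$$
satisfy
\begin{align}
u'&=u\bigl((1-6a)\,y+2a\,x^2(1-u^2)\bigr),\label{eu}\\
v'&=v\bigl((1-6a)\,x+2a\,y^2(1-v^2)\bigr),\label{ev}\\
m'&=2a\,m\,(1-y)(1+x+y).\label{em}
\end{align}
Equation \eqref{eu} holds whenever $0<x\le y\le1$.
\end{lemma}

\begin{proof}
By \eqref{system},
$$
\bigl(\ln(1-y)\bigr)'=xy-2a(y+y^2),\qquad (\ln x)'=xy-y+2a(1-x^2).
$$
The difference is $y-2a(1+y+y^2-x^2)=(1-6a)y+2a\bigl(x^2-(1-y)^2\bigr)$. This is \eqref{eu}, which extends
to $0<x\le y\le 1$ by continuity. Interchanging $x$ and $y$ gives \eqref{ev}. Finally, $1-m=(1-y)/(1-x)$ has
logarithmic derivative $-2a(y+y^2)+2a(x+x^2)=-2a(y-x)(1+x+y)$, and $(1-m)(y-x)=m(1-y)$. This gives \eqref{em}.
\end{proof}

\section{Loss of positive sectional curvature}\label{S2}

For $\{i,j,k\}=\{1,2,3\}$ let $\gamma_i=(x_j-x_k)^2+2x_i(x_j+x_k)-3x_i^2$. We use the following theorem of
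F.\,M.~Valiev \cite{Val}, in the form given in \cite[Section 2]{AN}: {\it a generic metric on $W_6$, $W_{12}$,
or $W_{24}$ has positive sectional curvature if and only if all $\gamma_i>0$, and non-negative sectional
curvature if and only if all $\gamma_i\ge0$.}

For the metric $(x,y,1)$ with $(x,y)\in\Delta$ we have
\begin{align*}
\gamma_1&=(1-y)^2+x(2+2y-3x)>0,\\
\gamma_2&=(1+x-y)^2+4(y-x)(1-y)>0,\\
\gamma_3&=xy-y(1-y)-x(1-x)-3(1-x)(1-y)=xy\,(1-\sigma),
\end{align*}
where
$$
\sigma=u+v+3uv .
$$
So the sectional curvature is positive if and only if $\sigma<1$. If $\sigma>1$, then some plane has negative
curvature, and by \eqref{k3} the curvature is mixed.

\begin{proof}[Proof of Theorem \ref{T1}]
Here $a\le 1/6$ and $\sigma(0)<1$. At any moment when $\sigma\le1$ we have $u<1$ and $v<1$, so $u'>0$ and
$v'>0$ by \eqref{eu} and \eqref{ev}, and hence $\sigma'>0$. Thus, once $\sigma$ reaches $1$, it exceeds $1$
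at all later times.

Suppose that $\sigma<1$ for all $\tau\ge0$. Then $1-v>u\ge u(0)$. Also $y>1/2$, because $v<1$ means $x+y>1$.
Now \eqref{ev} gives
$$
(\ln v)'\ge 2a\,y^2(1-v^2)>\frac a2\,u(0)\qquad\text{for all }\tau\ge0,
$$
which contradicts $v<1$. So $\sigma$ does reach $1$, and we let $t_*$ be the corresponding value of $t$.

The metric $x_1=x_2=x_3$ of the given volume is a stationary point of \eqref{flow} at which all $\gamma_i>0$.
By continuous dependence on initial data, generic solutions starting close enough to it keep all $\gamma_i>0$
for any prescribed time. Hence $t_*$ is unbounded.
\end{proof}

\section{Loss and preservation of positive Ricci curvature}\label{S3}

We first express the sign of the Ricci curvature in terms of $u$.

\begin{lemma}\label{sign}
Let $0<x\le y\le1$.
\begin{enumerate}
\item If $u<1$, then $k_1,k_2,k_3>0$.
\item If $u\ge1$, then $k_1\ge k_2$.
\item If $u\ge1/a$, then $k_2<0$.
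\end{enumerate}
In particular, by \eqref{k3}, the Ricci curvature is positive if $k_2>0$ and mixed if $k_2<0$.
\end{lemma}

\begin{proof}
(1) The inequality $u<1$ says that $x_1,x_2,x_3$ are the sides of a triangle. If $\theta_i$ is the angle
opposite to $x_i$, then the numerator in \eqref{ricci} equals $x_jx_k(1-2a\cos\theta_i)>0$.

(2) Here $x+y\le1$, so $k_1-k_2=(y-x)\bigl(1-2a(x+y)\bigr)\ge0$.

(3) We have $k_2<x-a(1-y^2)\le x-a(1-y)=x(1-au)$.
\end{proof}

\begin{lemma}\label{limit}
Consider a solution of \eqref{system} in $\Delta$. If $a<1/6$, then $u\to\infty$ as $\tau\to\infty$.
If $a>1/6$, then $u<1$ for all large $\tau$.
\end{lemma}

\begin{proof}
We have $m<1$, and $(\ln m)'\ge2a(1-y)$ by \eqref{em}. Hence
$$
I:=\int_0^\infty(1-y)\,d\tau<\infty .
$$
If $a<1/6$, then \eqref{eu} gives
$$
(\ln u)'\ge(1-6a)y-2a(1-y)^2\ge(1-6a)-(1-y),
$$
so $\ln u(\tau)\ge\ln u(0)+(1-6a)\tau-I$.

If $a>1/6$, then \eqref{eu} gives $(\ln u)'\le-(6a-1)y<0$ whenever $u\ge1$. Since
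$\int_0^\infty y\,d\tau=\infty$, the function $u$ must take a value below $1$, and it cannot return to $1$
afterwards.
\end{proof}

These two lemmas already show that for $a<1/6$ the Ricci curvature of every generic solution is mixed from some
moment on. The next lemma is needed only to show that this begins at the first moment when positivity fails.

\begin{lemma}\label{noreturn}
Let $a\le1/6$. Suppose that a solution of \eqref{system} in $\Delta$ has $k_2>0$ on $[0,\tau_1)$ and
$k_2(\tau_1)=0$, where $\tau_1>0$. Then $k_2<0$ on $(\tau_1,\infty)$.
\end{lemma}

\begin{proof}
Put $b=2a$ and $s=(1+x)/y>1$. By \eqref{system}, \eqref{k3}, and Lemma \ref{sign},
\begin{equation}\label{es}
y\,s'=-x(k_1-k_2)-(k_3-k_2)<0\qquad\text{whenever }k_2\le0 .
\end{equation}
We claim that for some polynomial $A=A(x,y)$,
\begin{equation}\label{ek}
k_2'=A\,k_2-xy^2h(s),\qquad h(s):=(1-b)\,s\,(1-bs)-b(1+b).
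\end{equation}
Indeed, modulo the polynomial $k_2$ we have
$$
k_1\equiv x+y-b,\qquad k_3\equiv x(1+y-bx),\qquad by^2\equiv b+bx^2-2x .
$$
The last relation can be rewritten as $2(1+b)x\equiv b(1+x)^2-by^2$. Consequently,
\begin{align*}
k_2'&=x(1-bx)(k_3-k_1)+by^2(k_3-k_2)\equiv-x(1-bx)k_1-(x-b)k_3\\
&\equiv-x\bigl[(1-b)(1+x)y+2(x-b)(1-bx)\bigr]\\
&=-x\bigl[(1-b)(1+x)y+2(1+b)^2x-2b(1+x)^2\bigr]\\
&\equiv-x\bigl[(1-b)(1+x)y-b(1-b)(1+x)^2-b(1+b)y^2\bigr]=-xy^2h(s),
\end{align*}
which proves \eqref{ek}.

Let $s_1=s(\tau_1)$. Since $k_2'(\tau_1)\le0$, we have $h(s_1)\ge0$. Moreover, $h(1)=1-6a\ge0$ and $h$ is
strictly concave, so $h>0$ on $(1,s_1)$. By \eqref{ek}, the function
$K=k_2\exp\bigl(-\int_0^\tau A\,d\tau\bigr)$ therefore has $K'<0$ whenever $s<s_1$. By \eqref{es}, $s<s_1$
just after $\tau_1$, so $k_2<0$ just after $\tau_1$. If $k_2$ had a next zero $\tau_2$, then \eqref{es} would
give $s<s_1$ on $(\tau_1,\tau_2]$. Then $K$ would decrease strictly between two of its zeros, which is
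impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
Let $a<1/6$, as is the case for $W_{12}$ and $W_{24}$, and let $k_2(0)>0$. By Lemmas \ref{limit} and
\ref{sign}(3), $k_2$ has a first zero $\tau_1$, and by Lemma \ref{noreturn} it is negative afterwards.
By Lemma \ref{sign}, the Ricci curvature is positive before $\tau_1$ and mixed after it. All ${\bf r}_i$ are
positive at the stationary point $x_1=x_2=x_3$, so $t_*$ is unbounded, as in the proof of Theorem \ref{T1}.
For $a>1/6$ the assertion follows from Lemmas \ref{limit} and \ref{sign}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The hypothesis says that $u(0)<1$. For $a=1/6$, equation \eqref{eu} becomes $u'=\frac13x^2u(1-u^2)$.
The constant $1$ solves this equation, so $u<1$ for all $\tau$ by uniqueness. It remains to apply
Lemma \ref{sign}(1).
\end{proof}

\section{Concluding remarks}

\begin{remark}
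The negatively curved planes in Theorem \ref{T1} can be exhibited without Valiev's theorem. Take
$X\in\mathfrak p_1$ and $Y\in\mathfrak p_2$ with $Z=[X,Y]\neq0$; then $Z\in\mathfrak p_3$. By the curvature
formula for homogeneous spaces \cite[7.30]{Bes}, the sectional curvature of the plane spanned by $X$ and $Y$ is
a positive multiple of
$$
\Bigl(-\frac34x_3+\frac{x_1+x_2}{2}+\frac{(x_1-x_2)^2}{4x_3}\Bigr)\langle Z,Z\rangle
=\frac{\gamma_3}{4x_3}\,\langle Z,Z\rangle .
$$
Valiev's theorem is thus needed only to know that the curvature is positive while $\sigma<1$.
\end{remark}

\begin{remark}
Two further observations of \cite{AN} follow from \eqref{es} and \eqref{ek}. Let $a<1/6$. The set $k_2=0$ in
$\Delta$ is the arc $y^2=1+x^2-x/a$, $0<x<a$, along which $s$ increases from $1$ to $1+1/a$. Since
$h(1)>0>h(1+1/a)$, the quadratic $h$ has exactly one root $s_*$ in this range. At the points of the arc with
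$s>s_*$ we have $k_2'>0$, so the flow turns some metrics of mixed Ricci curvature into metrics of positive Ricci
curvature. On the trajectory through the point with $s=s_*$, the last step of the proof of
Lemma \ref{noreturn} applies in both time directions and gives $k_2<0$ at all other times. This trajectory
contains exactly one metric of non-negative Ricci curvature.
\end{remark}

\end{document}
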